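\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Bint}{\mathsf{2Int}}
\newcommand{\N}{\mathsf{N2Int}^{*}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\du}{\mathbb{D}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Rules and clauses in bilateral base-extension semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilateral base-extension semantics explains the logical constants by means of atomic rules of proof and of refutation. Barroso-Nascimento and Os\'orio proved it sound and complete for the logic $\Bint$, using six inductions on formulas and a separate verification of the natural deduction rules. In this paper we obtain both soundness and completeness from one lemma with three cases. Each semantic clause is an equation between sets of bases. The lemma says that the introduction rules express one inclusion of this equation and the elimination rules express the other. Support satisfies the clauses, so it obeys the rules: this is soundness. Derivability in an atomic copy of the calculus obeys the rules, so it satisfies the clauses: this gives completeness. The argument is self-contained, and bilateral semantic harmony follows from the same equations.
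\end{abstract}

\section{Introduction}

The idea that inference rules fix the meaning of a connective goes back to Gentzen \cite{Gentzen}. Belnap \cite{Belnap} drew attention to one of the things it requires: two expressions governed by the same rules should be equivalent. Bilateralists add that rules must be given for rejection as well as for assertion \cite{Rumfitt}. Wansing's logic $\Bint$ \cite{Wansing} does this constructively, by providing each connective with proof rules and refutation rules.

Base-extension semantics, in the form due to Sandqvist \cite{Sandqvist}, uses rules only for atoms and explains compound formulas by clauses of support. Barroso-Nascimento and Os\'orio \cite{BO} gave a bilateral version. Their main theorem is that it matches the natural deduction system $\N$ for $\Bint$:
\[
\Gamma;\Delta\vdash^{*}_{\N}\phi
\quad\text{iff}\quad
\Gamma;\Delta\Vdash^{*}\phi
\qquad(*\in\{+,-\}).
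\]

Our purpose is to give a simpler proof of this theorem. We compare rules with clauses once, for an arbitrary assignment of suitable sets of bases to formulas, and find that they impose the same condition (Lemma~\ref{lem:main}). Soundness and completeness are the two directions of this equivalence. Neither of their proofs mentions a connective.

We prove soundness for all $\Gamma$ and $\Delta$. The completeness proof in \cite{BO} starts by choosing a fresh atom for each non-atomic subformula, which is always possible when $\Gamma$ and $\Delta$ are finite. We prove completeness in every case, finite or infinite, in which that choice can be made. This proviso is tacit in \cite{BO}, and without it the statement is false (Proposition~\ref{prop:spare}).

\subsection{Earlier proofs for base-extension semantics}

Sandqvist's proof for intuitionistic logic has two separate halves. For soundness, the clauses for $\lor$ and $\bot$ are extended from atomic to arbitrary conclusions, and each rule is then verified. For completeness, formulas are named by atoms, the calculus is copied into a simulation base, and a further induction through the connectives shows each formula equivalent to its name. The proof in \cite{BO} follows this plan. It has six inductions on formulas, divided by connective and sign (Lemmas 2--7 there), a soundness argument over twenty-six rules, and a list of thirty simulation rules. The same strategy remains in use in recent work \cite{BWP}.

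We keep Sandqvist's naming of formulas by atoms, and our base $\U$ is essentially his simulation base. The closure operator $J$ below is the nucleus through which Pym, Ritter and Robinson \cite{PRR}, and the same authors with Gu \cite{GPRR}, analyse Sandqvist's disjunction. The passage from atomic to arbitrary conclusions that it encodes also appears in Ferreira \cite{Ferreira}. The closest work is \cite{GPRR}, which moreover points out that the steps of Sandqvist's completeness induction resemble proofs of uniqueness of connectives. Reading rules as universal properties is an idea of Lawvere \cite{Lawvere}, and our grouping of signed formulas imitates Smullyan \cite{Smullyan}.

For the unilateral semantics, Gheorghiu \cite{Mints} has proposed to obtain both halves from Mints' clausal theorem, through a correspondence between support and derivability of names.\footnote{That correspondence is stated for all bases, but it needs a restriction: the base whose only rule is an axiom for the name of $p\land q$ derives this name and does not support $p\land q$.} He has also characterized support by proof search in a second-order logic programming language, using cut admissibility for that language \cite{Search}. A further possible route to the bilateral theorem is to translate $\Bint$ into intuitionistic logic \cite{Wansing} and appeal to Sandqvist's theorem, which leaves all of Sandqvist's proof in place.

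We use none of these results. Our contribution is to make one comparison of rules and clauses do the work of both the rule verification and the simulation lemma. This saving is independent of the signed notation: with the signs erased, the argument proves Sandqvist's theorem as well.

\subsection{Syntax for $\Bint$}

Formulas are built from a countably infinite set $\At$ of atoms by $\top,\bot,\land,\lor,\to$ and co-implication $\mapsfrom$. A \emph{signed formula} is an expression $\phi^{+}$ or $\phi^{-}$, read ``$\phi$ is proved'' or ``$\phi$ is refuted''. The signs replace the single and double lines of \cite{BO,Wansing}. Signed atoms are \emph{literals}, and all other signed formulas are \emph{compound}. We write $A,D$ for signed formulas, $S$ for sets of them, and $l$ for literals.

\begin{definition}[Types and components]\label{def:types}
Each compound $A$ has a type and a list of \emph{components} $A_1,\dots,A_n$, with $n\in\{0,2\}$:
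\begin{center}
\begin{tabular}{lll}
\toprule
Type & $A$ & Components\\
\midrule
conjunctive & $\top^{+}$,\ \ $\bot^{-}$ & none\\
 & $(\phi\land\psi)^{+}$ & $\phi^{+},\psi^{+}$\\
 & $(\phi\lor\psi)^{-}$ & $\phi^{-},\psi^{-}$\\
 & $(\phi\mapsfrom\psi)^{+}$,\ \ $(\phi\to\psi)^{-}$ & $\phi^{+},\psi^{-}$\\
\midrule
conditional & $(\phi\to\psi)^{+}$ & $\phi^{+},\psi^{+}$\\
 & $(\phi\mapsfrom\psi)^{-}$ & $\psi^{-},\phi^{-}$\\
\midrule
disjunctive & $\bot^{+}$,\ \ $\top^{-}$ & none\\
 & $(\phi\lor\psi)^{+}$ & $\phi^{+},\psi^{+}$\\
 & $(\phi\land\psi)^{-}$ & $\phi^{-},\psi^{-}$\\
\bottomrule
\end{tabular}
\end{center}
\end{definition}

\begin{definition}[Rules and deducibility]
A \emph{rule} is a figure
\begin{equation}\label{eq:rule}
\frac{[S_1]\,D_1\quad\cdots\quad[S_m]\,D_m}{D}\qquad(m\geq0),
\end{equation}
where $S_i$ is the set of assumptions that may be discharged above the premise $D_i$. Empty brackets are omitted, and a rule with $m=0$ is an \emph{axiom}. For a set $\R$ of rules, $\vdash_{\R}$ is the least relation such that $S\vdash_{\R}D$ whenever $D\in S$, and whenever $\R$ contains a rule \eqref{eq:rule} with $S\cup S_i\vdash_{\R}D_i$ for all $i$.
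\end{definition}

\begin{definition}[The system $\N$]
The system $\N$ consists of the following rules, for every compound $A$, every index $1\leq i\leq n$ and every signed formula $D$:
\[
\begin{array}{l@{\qquad}c@{\qquad}c}
\text{Type of }A&\text{Introduction}&\text{Elimination}\\[6pt]
\text{conjunctive}&\dfrac{A_1\ \cdots\ A_n}{A}&\dfrac{A}{A_i}\\[14pt]
\text{conditional}&\dfrac{[A_1]\,A_2}{A}&\dfrac{A\quad A_1}{A_2}\\[14pt]
\text{disjunctive}&\dfrac{A_i}{A}&\dfrac{A\quad[A_1]\,D\ \cdots\ [A_n]\,D}{D}
\end{array}
\]
We write $\Gamma;\Delta\vdash^{*}_{\N}\phi$ for $\Gamma^{+}\cup\Delta^{-}\vdash_{\N}\phi^{*}$, where sets are signed elementwise.
\end{definition}

Expanding by Definition~\ref{def:types} gives exactly the twenty-six rules of $\N$ in \cite{BO}. The disjunctive eliminations, in which $D$ may have either sign, are the four rules drawn there with dotted lines.

\section{Bilateral base-extension semantics}

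\subsection{Basic definitions}

\begin{definition}[Bases]
A \emph{base} is a set of rules in which only literals occur. A base $\C$ is an \emph{extension} of $\B$ if $\C\supseteq\B$.
\end{definition}

It will not matter whether the discharged sets in a base are required to be finite.

\begin{definition}[Bilateral validity]\label{def:support}
Support, written $\Vdash_{\B}A$, is defined by the clauses below. Here $S\Vdash_{\B}A$ means that every extension of $\B$ supporting all members of $S$ supports $A$.
\begin{enumerate}
\item $\Vdash_{\B}l$ iff $\vdash_{\B}l$.
\item For conjunctive $A$: $\Vdash_{\B}A$ iff $\Vdash_{\B}A_i$ for all $i$.
\item For conditional $A$: $\Vdash_{\B}A$ iff $A_1\Vdash_{\B}A_2$.
\item For disjunctive $A$: $\Vdash_{\B}A$ iff, for every $\C\supseteq\B$ and every literal $l$, if $A_i\Vdash_{\C}l$ for all $i$, then $\Vdash_{\C}l$.
\end{enumerate}
We write $\Gamma;\Delta\Vdash^{*}_{\B}\phi$ for $\Gamma^{+}\cup\Delta^{-}\Vdash_{\B}\phi^{*}$, and $\Gamma;\Delta\Vdash^{*}\phi$ when this holds for every $\B$.
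\end{definition}

These are the clauses of \cite{BO} in signed notation. In particular, since deductions persist in extensions, the last clause says of $\bot^{+}$ and $\top^{-}$ that $\B$ proves and refutes every atom.

We now write the clauses as equations. Let $W$ be the set of all extensions of some fixed base. An \emph{upset} is a subset of $W$ that contains all extensions of its members, and an empty intersection is understood to be $W$. For $X,Y\subseteq W$, define the upsets
\begin{align*}
|l|&=\{\B\in W:\ \vdash_{\B}l\},\\
X\Rightarrow Y&=\{\B\in W:\ \text{every extension of $\B$ that is in $X$ is in $Y$}\},\\
J(X)&=\textstyle\bigcap_{l}\bigl((X\Rightarrow|l|)\Rightarrow|l|\bigr).
\end{align*}
Directly from the definition, upsets satisfy
\begin{equation}\label{eq:adj}
Z\subseteq(X\Rightarrow Y)\quad\text{iff}\quad Z\cap X\subseteq Y.
\end{equation}
They therefore satisfy the usual laws of implication. In particular, $(W\Rightarrow Y)=Y$, $X\subseteq((X\Rightarrow Y)\Rightarrow Y)$, and $\bigcap_i(X_i\Rightarrow Y)=((\bigcup_iX_i)\Rightarrow Y)$.

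If $v$ assigns subsets of $W$ to signed formulas, put $v(S)=\bigcap_{D\in S}v(D)$ and
\[
F_v(A)=
\begin{cases}
\bigcap_i v(A_i)&\text{if $A$ is conjunctive},\\
v(A_1)\Rightarrow v(A_2)&\text{if $A$ is conditional},\\
J\bigl(\bigcup_i v(A_i)\bigr)&\text{if $A$ is disjunctive}.
\end{cases}
\]
Let $\sem{A}=\{\B\in W:\ \Vdash_{\B}A\}$. Definition~\ref{def:support} says precisely that $\sem{\cdot}$ is the assignment $v$ given by the recursion
\begin{equation}\label{eq:rec}
v(l)=|l|,\qquad v(A)=F_v(A)\quad\text{for compound }A.
\end{equation}

\subsection{Basic lemmata}

\begin{lemma}\label{lem:atomic}
Let $P$ be a set of literals. If $\B\in\bigl((\bigcap_{k\in P}|k|)\Rightarrow|l|\bigr)$, then $P\vdash_{\B}l$.
\end{lemma}

\begin{proof}
Add the members of $P$ to $\B$ as axioms. The resulting base lies in $\bigcap_{k\in P}|k|$, so it derives $l$. In that deduction, read each use of an added axiom as an open assumption.
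\end{proof}

\begin{definition}[Closed sets]
An upset is \emph{closed} if it is an intersection of sets of the form $Z\Rightarrow|l|$, with $Z$ an upset and $l$ a literal.
\end{definition}

\begin{lemma}\label{lem:closed}
Let $X$ be an upset.
\begin{enumerate}
\item[(a)] Each $|l|$ is closed, intersections of closed sets are closed, and $X\Rightarrow Y$ is closed if $Y$ is.
\item[(b)] $J(X)$ is the least closed set containing $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The claim about intersections is immediate. For the others, note that $|l|=(W\Rightarrow|l|)$ and
\[
\textstyle X\Rightarrow\bigcap_k(Z_k\Rightarrow|l_k|)\;=\;\bigcap_k\bigl((X\cap Z_k)\Rightarrow|l_k|\bigr).
\]

(b) By its form, $J(X)$ is closed and contains $X$. It remains to show that $X\subseteq(Z\Rightarrow|l|)$ implies $J(X)\subseteq(Z\Rightarrow|l|)$. By \eqref{eq:adj}, the hypothesis gives $Z\subseteq(X\Rightarrow|l|)$. Hence $J(X)\subseteq((X\Rightarrow|l|)\Rightarrow|l|)\subseteq(Z\Rightarrow|l|)$.
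\end{proof}

Thus the recursion \eqref{eq:rec} never leaves the closed sets, and \emph{every $\sem{A}$ is closed}. In particular support is monotone, so $\emptyset\Vdash_{\B}A$ is the same as $\Vdash_{\B}A$, as it is in \cite{BO}.

\subsection{On the equivalence of rules and clauses}

\begin{definition}[Rules holding under an assignment]
The rule \eqref{eq:rule} \emph{holds under} an assignment $v$ of upsets if
\[
\textstyle\bigcap_i\bigl(v(S_i)\Rightarrow v(D_i)\bigr)\subseteq v(D).
\]
A rule is \emph{within} a set $L$ if all signed formulas displayed in it belong to $L$.
\end{definition}

A premise $D_i$ that discharges nothing contributes just $v(D_i)$ to this intersection.

\begin{lemma}[Rules and clauses]\label{lem:main}
Let $v$ assign a closed set to each member of a set $L$ of signed formulas, and suppose that every $|l|$ is a value of $v$. Let $A\in L$ be compound, with its components in $L$. Then $v(A)=F_v(A)$ if and only if all introduction and elimination rules for $A$ within $L$ hold under $v$.
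\end{lemma}

\begin{proof}
We show that the introduction rules hold iff $F_v(A)\subseteq v(A)$, and that the elimination rules hold iff $v(A)\subseteq F_v(A)$.
\begin{enumerate}
\item ($A$ conjunctive). The introduction rule says that $\bigcap_iv(A_i)\subseteq v(A)$. The elimination rules say that $v(A)\subseteq v(A_i)$ for all $i$.

\item ($A$ conditional). The introduction rule says that $(v(A_1)\Rightarrow v(A_2))\subseteq v(A)$. The elimination rule says that $v(A)\cap v(A_1)\subseteq v(A_2)$, which by \eqref{eq:adj} is the reverse inclusion.

\item ($A$ disjunctive). Put $V=\bigcup_iv(A_i)$. The introduction rules say that $V\subseteq v(A)$. Since $v(A)$ is closed, this is equivalent to $J(V)\subseteq v(A)$ by Lemma~\ref{lem:closed}(b). By \eqref{eq:adj}, the elimination rules say that
\[
\textstyle v(A)\subseteq\bigcap_{D\in L}\bigl((V\Rightarrow v(D))\Rightarrow v(D)\bigr).
\]
Each term of this intersection is closed and contains $V$, so it contains $J(V)$, by Lemma~\ref{lem:closed}. The terms that define $J(V)$ are among them, since every $|l|$ is some $v(D)$. So the intersection equals $J(V)$.\qedhere
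\end{enumerate}
\end{proof}

\subsection{Soundness}

For soundness we pass from clauses to rules.

\begin{theorem}[Soundness]\label{thm:sound}
If $\Gamma;\Delta\vdash^{*}_{\N}\phi$, then $\Gamma;\Delta\Vdash^{*}\phi$.
\end{theorem}

\begin{proof}
Let $W$ consist of all bases and $L$ of all signed formulas. The assignment $\sem{\cdot}$ has closed values and satisfies \eqref{eq:rec}. By Lemma~\ref{lem:main}, every rule of $\N$ holds under it.

It suffices to show that $S\vdash_{\N}D$ implies $\sem{S}\subseteq\sem{D}$, which we do by induction on deductions. This is clear if $D\in S$. If the last rule is \eqref{eq:rule}, the induction hypothesis gives $\sem{S}\cap\sem{S_i}\subseteq\sem{D_i}$ for all $i$. By \eqref{eq:adj}, and since the rule holds, $\sem{S}\subseteq\bigcap_i(\sem{S_i}\Rightarrow\sem{D_i})\subseteq\sem{D}$.
\end{proof}

\subsection{Completeness}

For completeness we pass from rules to clauses.

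\begin{definition}[Spare atoms]
A set of formulas \emph{has enough spare atoms} if its non-atomic subformulas can be assigned distinct atoms that do not occur in it.
\end{definition}

This says exactly that an atomic mapping in the sense of \cite{BO} exists. It is true of every finite set, and of every set that omits infinitely many atoms.

\begin{theorem}[Completeness]\label{thm:complete}
Let $\Gamma\cup\Delta\cup\{\phi\}$ have enough spare atoms. If $\Gamma;\Delta\Vdash^{*}\phi$, then $\Gamma;\Delta\vdash^{*}_{\N}\phi$.
\end{theorem}

\begin{proof}
Let $\Theta$ consist of the subformulas of $\Gamma\cup\Delta\cup\{\phi\}$, each taken with both signs. Let the atom assigned to a non-atomic subformula name that subformula, and let every other atom name itself. Let $L\supseteq\Theta$ consist of the formulas so named, again with both signs. Replacing a formula by its name and keeping its sign gives a bijection $A\mapsto A^{\flat}$ from $L$ onto the literals. It fixes the literals in $\Theta$.

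Apply this bijection to all rules of $\N$ within $L$, and call the resulting base $\U$. Let $W$ be the set of extensions of $\U$, and put
\[
v(A)=|A^{\flat}|\qquad(A\in L).
\]
The values of $v$ are exactly the closed sets $|l|$.

Every rule \eqref{eq:rule} of $\N$ within $L$ holds under $v$. Indeed, if $\B$ lies in each $v(S_i)\Rightarrow v(D_i)$, then $S_i^{\flat}\vdash_{\B}D_i^{\flat}$ for all $i$ by Lemma~\ref{lem:atomic}. The renamed rule belongs to $\B$, so $\vdash_{\B}D^{\flat}$, that is, $\B\in v(D)$.

By Lemma~\ref{lem:main}, $v(A)=F_v(A)$ for every compound $A\in\Theta$. Also $v(l)=|l|$ for every literal $l\in\Theta$. So $v$ and $\sem{\cdot}$ satisfy the same recursion \eqref{eq:rec} on $\Theta$, and therefore agree on $\Theta$.

Put $S=\Gamma^{+}\cup\Delta^{-}$. The hypothesis $S\Vdash_{\U}\phi^{*}$ now reads $\U\in(v(S)\Rightarrow v(\phi^{*}))$. Lemma~\ref{lem:atomic} gives $S^{\flat}\vdash_{\U}(\phi^{*})^{\flat}$. Undoing the renaming turns each rule of $\U$ into a rule of $\N$, so $S\vdash_{\N}\phi^{*}$.
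\end{proof}

The hypothesis on spare atoms cannot be deleted.

\begin{proposition}\label{prop:spare}
$\At;\At\Vdash^{+}\bot$ holds, but $\At;\At\vdash^{+}_{\N}\bot$ does not.
\end{proposition}

\begin{proof}
The first claim follows from the clause for $\bot^{+}$. A deduction witnessing the second relation would have a finite set $P$ of literals as its open assumptions. Let $\B$ consist of the members of $P$ as axioms. By Theorem~\ref{thm:sound}, $\B$ would support $\bot^{+}$, and so derive every literal. But $\B$ derives only the members of $P$.
\end{proof}

\subsection{Semantic harmony}

The equations \eqref{eq:rec} also yield the harmony results of \cite{BO}. We prove the strong version, of which the weak version is the case $\Gamma=\Delta=\emptyset$.

\begin{definition}[Duals]
Put $p^{\du}=p$ for atoms, $\top^{\du}=\bot$, $\bot^{\du}=\top$, and
\begin{align*}
(\phi\land\psi)^{\du}&=\phi^{\du}\lor\psi^{\du},&
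(\phi\to\psi)^{\du}&=\psi^{\du}\mapsfrom\phi^{\du},\\
(\phi\lor\psi)^{\du}&=\phi^{\du}\land\psi^{\du},&
(\phi\mapsfrom\psi)^{\du}&=\psi^{\du}\to\phi^{\du}.
\end{align*}
The dual of $\phi^{*}$ is $\phi^{\du}$ with the opposite sign $*^{\du}$. The base $\B^{\du}$ is obtained by reversing every sign in $\B$. Sets of formulas and sets of bases are dualized elementwise.
\end{definition}

\begin{theorem}[Bilateral semantic harmony]
$\Gamma;\Delta\Vdash^{*}_{\B}\phi$ iff $\Delta^{\du};\Gamma^{\du}\Vdash^{*^{\du}}_{\B^{\du}}\phi^{\du}$.
\end{theorem}

\begin{proof}
Let $W$ consist of all bases. The map $\B\mapsto\B^{\du}$ is an inclusion-preserving involution of $W$, so $X\mapsto X^{\du}$ commutes with intersections, unions and $\Rightarrow$. Reversing the signs in a deduction shows that $|l|^{\du}=|l^{\du}|$, so it also commutes with $J$.

By Definition~\ref{def:types}, the dual of a compound $A$ has the same type as $A$. Its components are the duals of those of $A$, in the same order when $A$ is conditional. Induction along \eqref{eq:rec} therefore gives $\sem{A}^{\du}=\sem{A^{\du}}$. Hence $(\sem{S}\Rightarrow\sem{A})^{\du}=(\sem{S^{\du}}\Rightarrow\sem{A^{\du}})$. Take $S=\Gamma^{+}\cup\Delta^{-}$ and $A=\phi^{*}$.
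\end{proof}

\section{Conclusion}

On closed sets of bases, the rules of $\N$ and the clauses of bilateral support impose the same conditions. Soundness records that support meets them. Completeness records that they leave no freedom once the atoms are interpreted, which is a semantic form of Belnap's uniqueness requirement.

This accounts for the brevity of the proof. The monotonicity lemma and the four elimination lemmas of \cite{BO} reduce to the closure properties in Lemma~\ref{lem:closed}. The verification of the rules and the simulation lemma become the two directions of Lemma~\ref{lem:main}. Of the equivalence between atomic support and atomic deducibility only one direction is needed, and it requires no substitution of deductions for assumptions.

\end{document}
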